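\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\QI}{QI}
\DeclareMathOperator{\QSym}{QSym}
\newcommand\MCG{\mathcal{MCG}}
\newcommand\Orb{\mathcal O}
\newcommand\Com{\mathcal C}
\newcommand\Z{\mathbf Z}
\newcommand\bdy{\partial}

\title{A short proof of Mosher's theorem on\\ fiber respecting quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a finitely generated, infinite, irreducible group of mapping classes of a closed, oriented surface $S$ of genus at least $2$, and let $1\to\pi_1S\to\Gamma_H\to H\to1$ be the associated extension. Mosher proved that the quasi-isometries of $\Gamma_H$ which coarsely permute the cosets of $\pi_1S$ all come from an explicit group of commensurations. We give a short proof, carried out on the circle at infinity and in the flat plane of a single pseudo-Anosov element. It needs no hyperbolization theorem, no pattern rigidity, and no Teichm\"uller geodesics.
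\end{abstract}

\section{Introduction}

Fix a closed, oriented surface $S$ of genus at least $2$ and write $\pi=\pi_1S$. Mapping classes are allowed to reverse orientation, so that in the sequence
$$1\to\pi\to\MCG(S,p)\to\MCG(S)\to1$$
we have $\MCG(S,p)=\Aut(\pi)$ and $\MCG(S)=\Out(\pi)$. The preimage $\Gamma_H$ of a subgroup $H<\MCG(S)$ is a \emph{surface group extension}. We always take $H$ to be finitely generated, so that $\Gamma_H$ has a word metric. A quasi-isometry of $\Gamma_H$ is \emph{fiber respecting}, with constant $R$, if the image of each coset of $\pi$ is within Hausdorff distance $R$ of a coset of $\pi$. Up to bounded distance these maps form a group $\QI_f(\Gamma_H)$.

Mosher computed this group in \cite{Mosher:fiber}. For the full mapping class group his answer is the following.

\begin{theorem}[Mosher]
\label{TheoremMCG}
Left multiplication gives an isomorphism $\MCG(S,p)\to\QI_f(\MCG(S,p))$. Moreover, a $K,C$ quasi-isometry which is fiber respecting with constant $R$ is within distance $A(K,C,R)$ of a left multiplication.
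\end{theorem}

Whyte showed that all quasi-isometries of $\MCG(S,p)$ are fiber respecting, and the two results together give the quasi-isometric rigidity of this group \cite{Mosher:Durham}.

The main theorem of \cite{Mosher:fiber} treats any infinite subgroup $H$ which is \emph{irreducible}, that is, which preserves no essential curve system. Such a subgroup contains a pseudo-Anosov element, by a theorem of Ivanov \cite{Ivanov}. Say that $H$ \emph{descends} through an orbifold covering $S\to\Orb$ if each element of $H$ has a representative that covers a homeomorphism of $\Orb$. Among these coverings let $S\to\Orb_H$ have the largest degree. Write $H'<\MCG(\Orb_H)$ for the group of descended mapping classes, and $\Com$ for the commensurator of $H'$ in $\MCG(\Orb_H)$. The preimage of $\Com$ in $\Aut(\pi_1\Orb_H)$ is an extension
$$1\to\pi_1\Orb_H\to\Gamma_\Com\to\Com\to1.$$
Each element of $\Gamma_\Com$ conjugates one finite index subgroup of $\Gamma_H$ to another, and so defines a quasi-isometry of $\Gamma_H$.

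\begin{theorem}[Mosher]
\label{TheoremMain}
For every finitely generated, infinite, irreducible $H<\MCG(S)$, conjugation gives an isomorphism $\Gamma_\Com\to\QI_f(\Gamma_H)$.
\end{theorem}

The purpose of this paper is to prove Theorem~\ref{TheoremMain} from textbook facts about surfaces. Theorem~\ref{TheoremMCG} is deduced at the end.

The proof in \cite{Mosher:fiber} rests on two substantial results. One is the theorem of Mosher and Bowditch relating Gromov hyperbolic surface bundles to Teichm\"uller geodesics \cite{Mosher:stable,Bowditch}. The other is the rigidity theorem of Farb and Mosher for periodic singular \textsc{solv} spaces \cite{FarbMosher:sbf}, which in turn uses Thurston's hyperbolization of mapping tori and Schwartz's pattern rigidity \cite{Schwartz}. Margolis gives an account of these methods in \cite{Margolis}, and we know of no other proof in full generality. Different methods apply to mapping class groups \cite{BKMM,Hamenstadt} and to extensions of lattice Veech groups \cite{DDLS}.

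Our proof uses neither of the two results, and differs from Mosher's in three places. First, we never ask where a quasi-isometry sends the axis of a pseudo-Anosov element. We conjugate the fiber group by the boundary map, and show that the conjugate group preserves the foliations of one fixed pseudo-Anosov element (Proposition~\ref{PropRigid}). Second, hyperbolization and pattern rigidity are replaced by an argument that slides a leaf segment until it hits a singular point (Lemma~\ref{LemmaSlide}). Third, $\pi_1\Orb_H$ is obtained as the largest group of circle homeomorphisms that is uniformly quasisymmetric as seen from every fiber (Proposition~\ref{PropOrbifold}). Boundary maps visibly normalize this group, and commensuration then follows by counting cosets.

Several ideas are borrowed. The plan of preserving the foliations, finding a finite index subgroup, applying unique ergodicity, and normalizing an orbifold group is that of \cite{FarbMosher:sbf,Mosher:fiber}. Lemma~\ref{LemmaBoundary} is a concrete instance of Whyte's invariant of coarse bundles \cite{Whyte}. Growing a rectangle until it meets a singularity is the basis of Gu\'eritaud's construction \cite{Gueritaud} of Agol's veering triangulations, and Lemma~\ref{LemmaSlide} is a close relative of \cite[Proposition 16.2]{BJK}. Formula \eqref{EqLimit} is the familiar degeneration of a surface to the tree dual to a foliation. A map of a flat plane is also recovered from its boundary values in \cite{DDLS}.

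\section{Preliminaries}

\paragraph{Coarse language.}
Word metrics are left invariant. The distance between two subsets of a (pseudo)metric space is the infimum of the distances between their points. A $K,C$ \emph{quasi-isometry} is a map $\psi$ with $C$-dense image such that $K^{-1}d(a,b)-C\le d(\psi a,\psi b)\le Kd(a,b)+C$.

A \emph{model space} is a proper geodesic space $X$ with a proper, cocompact, isometric action of $\pi$. It is Gromov hyperbolic with boundary $S^1=\bdy\pi$, and the boundary maps of its quasi-isometries form a group $\QSym(S^1)$ of homeomorphisms. If $E\subset S^1$ has at least two points, its \emph{hull} $[E]\subset X$ is the union of the geodesics with both endpoints in $E$. By stability of quasigeodesics \cite[III.H]{BH}, there is a constant $C'=C'(K,C,X)$ with these properties:
\begin{itemize}
\item[(M1)] If $\psi$ is a $K,C$ quasi-isometry of $X$ with boundary map $u$, then $\psi[E]$ and $[uE]$ are within Hausdorff distance $C'$.
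\item[(M2)] Two $K,C$ quasi-isometries of $X$ with the same boundary map are within distance $C'$, because every point is near the center of an ideal triangle.
\end{itemize}

Call a subset of $\QSym(S^1)$ \emph{uniform} if it consists of boundary maps of $K,C$ quasi-isometries of $X$ for a single pair $K,C$. Call it \emph{bounded} if these quasi-isometries can also be chosen to move a base point a uniformly bounded distance. Neither notion depends on $X$ or on the base point. Finite sets are bounded, and both notions pass to products $UV$ and inverses $U^{-1}$.

\paragraph{Orbifolds.}
As in \cite{Mosher:fiber}, orbifolds are closed and hyperbolic, and have cone points but no mirrors. Given a covering $S\to\Orb$, the group $P=\pi_1\Orb$ contains $\pi$ with finite index and acts by isometries of a hyperbolic metric on $\widetilde S$. We may therefore regard $P$ as a uniform subgroup of $\QSym(S^1)$. Let $N(P)$ be its normalizer there.

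A homeomorphism of $S^1$ commuting with $\pi$ fixes the attracting point of each nontrivial element, so it is the identity. Each automorphism of $P$ is conjugation by its own boundary map. Hence $N(P)=\Aut(P)$. In particular $\Gamma_H<N(\pi)$ is a group of homeomorphisms of $S^1$, in which $\gamma$ is the boundary map of $a\mapsto\gamma a\gamma^{-1}$. The Dehn--Nielsen--Baer theorem for orbifolds says that $N(P)/P=\MCG(\Orb)$; see \cite{Macbeath,FarbMosher:cc}.

\begin{lemma}
\label{LemmaOrbifold}
Let $S\to\Orb$ be an orbifold covering and let $P=\pi_1\Orb$.
\begin{enumerate}
\item $H$ descends to $\Orb$ if and only if $\Gamma_H<N(P)$. The descended classes then form the group $P\Gamma_H/P$.
\item Every bounded subset of $N(P)$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a homeomorphism of $S$ covers one of $\Orb$, then its lifts to $\widetilde S$ normalize $P$, and so do their boundary maps. Conversely, an element $\gamma\in\Gamma_H\cap N(P)$ is the boundary map of a lift of a homeomorphism of $\Orb$. This lift normalizes $\pi$, so it induces a homeomorphism of $S$, which represents the class of $\gamma$.

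(2) A bounded subset of $P$ is finite, by (M2) and properness of the action on $\widetilde S$. If $B\subset N(P)$ is bounded and $a\in P$, then $\{kak^{-1}\mid k\in B\}$ is a bounded subset of $P$, hence finite. An element of $N(P)$ is determined by how it conjugates a finite generating set of $P$, so $B$ is finite.
\end{proof}

\paragraph{The flat plane of a pseudo-Anosov element.}
Fix an orientation preserving pseudo-Anosov homeomorphism of $S$. Let $g$ denote both a lift to $\widetilde S$ and its boundary map. The invariant foliations give $\widetilde S$ a singular Euclidean metric $d$, locally $dx^2+dy^2$, and make it a CAT(0) model space $D$. The map $g$ multiplies $|dx|$ by some $\lambda>1$ and $|dy|$ by $\lambda^{-1}$. All the vertical prongs at a singular point count as one leaf, and likewise the horizontal ones. Write $\bdy\ell\subset S^1$ for the set of endpoints of a leaf $\ell$. We use the following standard facts \cite{FLP,CB,Levitt,Strebel}.
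\begin{itemize}
\item[(F1)] Leaves are convex. A leaf is either \emph{regular}, meaning a line without singular points, or a union of finitely many rays from its only singular point. Each ray in a leaf has dense image in $S$.
\item[(F2)] The affine map $g$ takes geodesics to geodesics. The geodesic from $p$ to $q$ minimizes both $\int|dx|$ and $\int|dy|$ among paths from $p$ to $q$. The minima $d_x(p,q)$ and $d_y(p,q)$ are thus pseudometrics with $\max(d_x,d_y)\le d\le d_x+d_y$, and $d_x(p,q)=0$ exactly when $p,q$ are on the same vertical leaf.
\item[(F3)] Distinct leaves, of the same foliation or not, have no common endpoint, and $[\bdy\ell]=\ell$. A vertical leaf $\ell$ and a horizontal leaf $m$ meet at most once. They meet if and only if $\bdy m$ intersects more than one component of $S^1-\bdy\ell$.
\item[(F4)] A transverse measure for the vertical foliation which is invariant under a finite index subgroup $\pi'<\pi$ is a multiple of $|dx|$. The same holds for the horizontal foliation and $|dy|$.
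\end{itemize}
Fact (F4) is unique ergodicity \cite[Expos\'e 12]{FLP}, applied to the pseudo-Anosov homeomorphism of $D/\pi'$ induced by a power of $g$.

\paragraph{Bifoliated homeomorphisms.}
Call a homeomorphism of $D$ \emph{bifoliated} if it permutes the vertical leaves and permutes the horizontal leaves. It then permutes the singular points too.

\begin{lemma}
\label{LemmaSlide}
An orientation preserving bifoliated homeomorphism $v$ which fixes two points of one leaf is the identity.
\end{lemma}

\begin{proof}
Call an open segment $J$ of a leaf \emph{pinned} if it contains no singular point and $v$ fixes its two ends. A pinned segment exists, since the singular point of an invariant leaf is fixed. Leaves are trees, so $v$ preserves each pinned segment and its direction, and therefore each of its two sides.

We first find a fixed point inside any pinned segment $J$, say a horizontal one. Choose a side of $J$. For $p\in J$ let $r(p)$ be the vertical arc which leaves $p$ on that side and ends at the first singular point it meets, if there is one. Let $t(p)\in(0,\infty]$ be its length. Note that $v(r(p))=r(vp)$. These arcs lie in distinct leaves, and a bounded region contains finitely many singular points, so
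\begin{equation}
\label{EqFinite}
\{p\in J\mid t(p)\le T\}\quad\text{is finite for each } T<\infty .
\end{equation}
If all the arcs were infinite, they would fill a Euclidean half strip and share an endpoint, contrary to (F3). So $t$ has a finite minimum $t_J=t(p_0)$, and the arcs sweep out a Euclidean rectangle $J\times[0,t_J]$. The top of the rectangle lies in a horizontal leaf $m$. Since $m$ has only one singular point, $p_0$ is the only point where the minimum is attained.

The leaf $m$ meets every arc $r(p)$, hence so does $v(m)$. In particular $v(m)$ meets $r(p_0)$, so it contains $J\times\{s\}$ for some $s\le t_J$. But $v(m)$ meets $r(vp_0)$ only at the singular end of that arc. Thus $t(vp_0)=s\le t_J$, which gives $vp_0=p_0$ and $v(m)=m$.

It follows that $v$ fixes every pinned segment pointwise: otherwise a component of the set of nonfixed points in it would be a pinned segment without a fixed point. Since $v(m)=m$, each vertical segment $\{p\}\times(0,t_J)$ is now pinned, and so is fixed pointwise. If the vertical leaf through $p\in J$ is regular, then by \eqref{EqFinite} we have $t_J\to\infty$ as $J$ shrinks to $p$. This holds on both sides of $J$. Therefore a regular leaf which crosses a pinned segment is fixed pointwise.

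Any two regular leaves are joined by a finite chain of regular leaves, each crossing the next: take a path between them which avoids the singular points, and approximate it by a staircase in regular leaves. So $v$ fixes all regular leaves pointwise, and these are dense.
\end{proof}

Let $I_g$ be the group of bifoliated isometries of $D$.

\begin{lemma}
\label{LemmaIsometry}
The group $I_g$ is the fundamental group of an orbifold covered by $S$. It contains every group $V$ of bifoliated homeomorphisms which are $L$-bilipschitz for a single $L$.
\end{lemma}

\begin{proof}
We claim that for each $L$, the $L$-bilipschitz bifoliated homeomorphisms lie in finitely many cosets $\pi w$. By (F1) there are singular points $p,q$ such that the horizontal leaf of $p$ crosses the vertical leaf of $q$ at a nonsingular point. A bifoliated homeomorphism fixing $p$ and $q$ fixes that point too. So by Lemma~\ref{LemmaSlide}, at most two bifoliated homeomorphisms take $(p,q)$ to any given pair. There are finitely many $\pi$-orbits of pairs of singular points at distance at most $L\,d(p,q)$, and the claim follows.

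Taking $L=1$ shows that $\pi$ has finite index in $I_g$. The group $I_g$ preserves the conformal structure of $D$ up to orientation, and so preserves the uniformizing hyperbolic metric. A reflection in $I_g$ would have the form $(x,y)\mapsto(\pm x,\mp y)$ near a nonsingular fixed point, so its mirror would contain a ray of a leaf. This contradicts (F1), because the mirrors form a locally finite $\pi$-invariant family of lines. Thus $D/I_g$ is an orbifold in our sense.

Now let $v\in V$. The group $v\pi v^{-1}$ consists of $L^2$-bilipschitz maps, so by the claim $\pi'=\pi\cap v^{-1}\pi v$ has finite index in $\pi$. The transverse measure $v^*|dx|$ is $\pi'$-invariant, so by (F4) it equals $c|dx|$ for some $c>0$. Then $v^n$ multiplies the lengths of horizontal segments by $c^n$. Hence $c^n\le L$ for all $n\in\Z$, and $c=1$. Likewise $v$ preserves $|dy|$, so $v\in I_g$.
\end{proof}

In particular, boundary maps identify $I_g$ with a subgroup of $\QSym(S^1)$.

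\section{The group $\QI_f(\Gamma_H)$}

Let $H$ be as in Theorem~\ref{TheoremMain} and put $\Gamma=\Gamma_H$. Choose one $g\in\Gamma$ lying over an orientation preserving pseudo-Anosov element of $H$, and let $D$ and $I_g$ be as above.

\paragraph{Groups which stay uniform along a pseudo-Anosov element.}
The next proposition is the geometric core of the proof.

\begin{proposition}
\label{PropRigid}
If $U<\QSym(S^1)$ is a subgroup and $\bigcup_{n\in\Z}g^nUg^{-n}$ is uniform, then $U<I_g$.
\end{proposition}

\begin{proof}
For subsets $E,E'\subset S^1$ with at least two points each, take hulls in $D$ and put $\rho(E,E')=d_x([E],[E'])$. By (F2) we have $g^n[E]=[g^nE]$ and
$$d_x(p,q)\le\lambda^{-n}d(g^np,g^nq)\le d_x(p,q)+\lambda^{-2n}d_y(p,q).$$
Consequently
\begin{equation}
\label{EqLimit}
\rho(E,E')=\lim_{n\to+\infty}\lambda^{-n}\,d([g^nE],[g^nE']).
\end{equation}
Choose $K,C$ so that each $g^nug^{-n}$, with $u\in U$ and $n\in\Z$, is the boundary map of a $K,C$ quasi-isometry of $D$. By (M1),
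$$d([g^nuE],[g^nuE'])\le K\,d([g^nE],[g^nE'])+C+2C'.$$
On dividing by $\lambda^n$ and passing to the limit, the additive constant disappears:
\begin{equation}
\label{EqLipschitz}
\rho(uE,uE')\le K\rho(E,E')\qquad\text{for all }u\in U.
\end{equation}

Next we show that $\rho$ detects leaves: \emph{distinct points $a,b\in S^1$ are endpoints of one vertical leaf if and only if $\rho(E,E')=0$ whenever $a\in E$ and $b\in E'$.}

Suppose that $a,b\in\bdy\ell$ with $\ell$ vertical. The hulls $[g^nE]$ and $[g^n\bdy\ell]$ contain asymptotic geodesics, so their distance is bounded in terms of the hyperbolicity constant of $D$. Thus $\rho(E,\bdy\ell)=0$ by \eqref{EqLimit}, and likewise $\rho(E',\bdy\ell)=0$. Since $d_x$ vanishes on $[\bdy\ell]=\ell$, we get $\rho(E,E')=0$.

Suppose instead that no vertical leaf has both $a$ and $b$ as endpoints. A geodesic from $a$ to $b$ then has a nonvertical segment, so it crosses two distinct regular vertical leaves $\ell,\ell'$ which do not end at $a$ or $b$. By convexity a geodesic crosses a regular leaf at most once. Hence each of $\ell,\ell'$ separates $a$ from $b$, and separates $[E]$ from $[E']$ for small arcs $E\ni a$ and $E'\ni b$. For these arcs $\rho(E,E')\ge d_x(\ell,\ell')>0$.

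By \eqref{EqLipschitz}, the group $U$ therefore preserves the relation of being endpoints of one vertical leaf. The sets $\bdy\ell$ are pairwise disjoint, so $U$ permutes them. Write $u\ell$ for the leaf with endpoint set $u(\bdy\ell)$. Using $g^{-1}$ and $d_y$ gives the same conclusions for horizontal leaves.

Each point of $D$ is the intersection of a unique vertical leaf $\ell$ and a unique horizontal leaf $m$. By (F3), the formula
$$\hat u(\ell\cap m)=u\ell\cap um$$
defines an action of $U$ on $D$ which permutes the leaves of each foliation. If $p,q$ lie on vertical leaves $\ell,\ell'$, then $d_x(p,q)=\rho(\bdy\ell,\bdy\ell')$. So \eqref{EqLipschitz} and its horizontal version give
$$d(\hat up,\hat uq)\le K\bigl(d_x(p,q)+d_y(p,q)\bigr)\le2K\,d(p,q).$$
Thus $U$ acts by $2K$-bilipschitz bifoliated homeomorphisms, and $\hat u\in I_g$ by Lemma~\ref{LemmaIsometry}.

Finally, $u^{-1}\circ\bdy\hat u$ preserves each set $\bdy\ell$. Every open arc of $S^1$ contains such a set, by the north-south dynamics of elements of $\pi$. Hence $\bdy\hat u=u$.
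\end{proof}

\paragraph{The maximal subcover.}
Call a subgroup $U<\QSym(S^1)$ \emph{$\Gamma$-uniform} if $\bigcup_{\gamma\in\Gamma}\gamma^{-1}U\gamma$ is uniform. Any uniform subgroup normalized by $\Gamma$, such as $\pi$, is an example.

\begin{proposition}
\label{PropOrbifold}
There is a largest $\Gamma$-uniform subgroup $P$. It is normalized by $\Gamma$, and $P=\pi_1\Orb_H$.
\end{proposition}

\begin{proof}
Let $P$ be the group generated by all the $\Gamma$-uniform subgroups. Conjugation by $\Gamma$ permutes these subgroups, so $\Gamma$ normalizes $P$. Proposition~\ref{PropRigid} gives $\pi<P<I_g$. Hence $P$ is the fundamental group of an orbifold $D/P$ covered by $S$, and $P$ is itself $\Gamma$-uniform. By Lemma~\ref{LemmaOrbifold}(1), $H$ descends to $D/P$. If $H$ descends through any covering $S\to\Orb$, then $\pi_1\Orb$ is uniform and normalized by $\Gamma$, so $\pi_1\Orb<P$. Thus $S\to D/P$ has the largest degree, and any other covering of that degree through which $H$ descends has the same group $P$.
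\end{proof}

This is the orbifold of \cite{Mosher:fiber}, whose group is defined there as the intersection of the groups $I_g$ over all pseudo-Anosov elements of $H$. Indeed, that intersection is $\Gamma$-uniform and contains $P$. The map $H\to H'$ is treated there as an isomorphism. It can have a finite kernel $(\Gamma\cap P)/\pi$ consisting of deck transformations, which affects nothing below.

\paragraph{Boundary values.}
All that we need to know about a fiber respecting quasi-isometry is contained in one lemma.

\begin{lemma}
\label{LemmaBoundary}
For all $K,C,R$ there is a bounded set $B\subset\QSym(S^1)$ with the following property. If $\Phi$ is a $K,C$ quasi-isometry of $\Gamma$ which is fiber respecting with constant $R$, then there is $\phi\in\QSym(S^1)$ such that
$$\Phi(\gamma)^{-1}\phi\,\gamma\in B\qquad\text{for all }\gamma\in\Gamma.$$
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma$, the map $\Phi_\gamma(z)=\Phi(\gamma)^{-1}\Phi(\gamma z)$ is a $K,C$ quasi-isometry of $\Gamma$ fixing $1$. The set $\Phi_\gamma(\pi)$ is within Hausdorff distance $R$ of a coset $c\pi=\pi c$, where we may take $c$ of length at most $R$. So it is within Hausdorff distance $2R$ of $\pi$. Choose $\psi_\gamma\colon\pi\to\pi$ within distance $2R$ of $\Phi_\gamma|_\pi$, with $\psi_\gamma(1)=1$.

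The word metrics of $\pi$ and $\Gamma$ are proper and left invariant, so on $\pi$ each is bounded by a function of the other. Hence, in the word metric of $\pi$, the image of $\psi_\gamma$ is coarsely dense and each of $d(a,b)$ and $d(\psi_\gamma a,\psi_\gamma b)$ is bounded by a function of the other. All these bounds depend only on $K,C,R$. Applying them along edges of the Cayley graph shows that $\psi_\gamma$ and a coarse inverse are coarsely Lipschitz. So $\psi_\gamma$ is a quasi-isometry of $\pi$ with constants depending only on $K,C,R$. Let $B$ be the set of boundary maps of all quasi-isometries of $\pi$ which have these constants and fix $1$.

Put $\phi=\Phi(1)\circ\bdy\psi_1$. Fix $\gamma$, and write $\approx$ between maps of $a\in\pi$ which are at bounded distance in $\Gamma$. Right multiplication moves points a bounded distance, so
$$\Phi(\gamma)\,\psi_\gamma(\gamma^{-1}a\gamma)\,\Phi(\gamma)^{-1}\approx\Phi(\gamma)\,\Phi_\gamma(\gamma^{-1}a\gamma)=\Phi(a\gamma)\approx\Phi(a).$$
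The left side is a quasi-isometry of $\pi$ with boundary map $\Phi(\gamma)\circ\bdy\psi_\gamma\circ\gamma^{-1}$. The right side does not involve $\gamma$, so this boundary map is independent of $\gamma$ and equals $\phi$. Thus $\Phi(\gamma)^{-1}\phi\gamma=\bdy\psi_\gamma\in B$.
\end{proof}

\paragraph{Computation of $\QI_f(\Gamma_H)$.}
We now prove Theorem~\ref{TheoremMain}. Let $P=\pi_1\Orb_H$. By Lemma~\ref{LemmaOrbifold}(1), the preimage of $H'$ in $N(P)$ is $P\Gamma$, which contains $\Gamma$ with finite index. Therefore $\Gamma_\Com$ is the commensurator of $\Gamma$ in $N(P)$.

For $\phi\in\Gamma_\Com$, the map $\gamma\mapsto\phi\gamma\phi^{-1}$ is an isomorphism between finite index subgroups of $\Gamma$. It restricts to an isomorphism between the finite index subgroups $\pi\cap\phi^{-1}\pi\phi$ and $\phi\pi\phi^{-1}\cap\pi$ of $\pi$. It takes cosets of the first to cosets of the second, so it is fiber respecting. This defines the homomorphism $\Gamma_\Com\to\QI_f(\Gamma)$. The restricted isomorphism has boundary map $\phi$, so the homomorphism is injective.

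For surjectivity, let $\Phi$ be a fiber respecting quasi-isometry. Take $\phi$ and $B$ from Lemma~\ref{LemmaBoundary}, and write
\begin{equation}
\label{EqCocycle}
\phi\,\gamma=\Phi(\gamma)\,k_\gamma,\qquad k_\gamma\in B.
\end{equation}
Since $\Phi(\gamma)$ normalizes $P$,
$$\gamma^{-1}(\phi^{-1}P\phi)\gamma=k_\gamma^{-1}Pk_\gamma\subset B^{-1}PB.$$
The last set is uniform, so $\phi^{-1}P\phi$ is $\Gamma$-uniform. By Proposition~\ref{PropOrbifold} it is contained in $P$. No proper subgroup of $P$ is isomorphic to $P$, since those of infinite index are virtually free and those of finite index have a different Euler characteristic. Hence $\phi\in N(P)$.

Now every $k_\gamma$ lies in $F=B\cap N(P)$, which is finite by Lemma~\ref{LemmaOrbifold}(2). By \eqref{EqCocycle} we have $\Gamma\phi\gamma=\Gamma k_\gamma$, so the coset $\Gamma\phi$ has a finite orbit under right multiplication by $\Gamma$. Its stabilizer $\Delta=\Gamma\cap\phi^{-1}\Gamma\phi$ therefore has finite index in $\Gamma$. For $\gamma\in\Delta$, the element
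$$\Phi(\gamma)^{-1}\cdot\phi\gamma\phi^{-1}=k_\gamma\phi^{-1}$$
lies in the finite set $F\phi^{-1}\cap\Gamma$. So on $\Delta$, the map $\Phi$ is at bounded distance from conjugation by $\phi$. Since $\Phi(\Delta)$ is coarsely dense in $\Gamma$, so is the subgroup $\phi\Delta\phi^{-1}$, which thus has finite index. Hence $\phi\in\Gamma_\Com$, and its image is the class of $\Phi$. This proves Theorem~\ref{TheoremMain}. \qed

\paragraph{The full mapping class group.}
To deduce Theorem~\ref{TheoremMCG}, take $H=\MCG(S)$, so that $\Gamma=N(\pi)$. In genus $2$ every mapping class descends to the hyperelliptic quotient, so we cannot expect $P=\pi$. The following is enough.

\begin{lemma}
\label{LemmaFull}
If $H=\MCG(S)$ then $N(P)=\Gamma$.
\end{lemma}

\begin{proof}
Give $S$ a hyperbolic metric lifted from $\Orb_H$. We first show that $P$ preserves the preimage in $\widetilde S$ of each nonseparating simple closed geodesic $\alpha$. Let $\tilde\alpha$ be a lift and let $u\in P$. Choose $a\in\pi$ with axis $\tilde\alpha$ such that $b=uau^{-1}\in\pi$, and let $\beta$ be the closed geodesic covered by $u\tilde\alpha$. For each $\gamma\in\Gamma$, the elements $\gamma a\gamma^{-1}$ and $\gamma b\gamma^{-1}$ are conjugate in $P$, so they have the same translation length.

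Let $c$ be a simple closed geodesic which does not cross $\alpha$. Powers of the Dehn twist about $c$ preserve the length of $\alpha$, hence that of $\beta$. Repeated twisting about $c$ makes any closed geodesic crossing $c$ arbitrarily long, so $\beta$ does not cross $c$. This applies to $c=\alpha$ and to all the simple closed geodesics in $S-\alpha$. The latter fill $S-\alpha$, which is connected and has positive genus. Hence $\beta=\alpha$, as required.

Now take two simple closed geodesics meeting in a single point. Both are nonseparating, so $P$ preserves the preimage of that point, which is one $\pi$-orbit. The stabilizer in $P$ of a point of this orbit consists of rotations preserving a line, so $[P:\pi]\le2$. If $P=\pi$ we are done.

Otherwise $P/\pi$ is a normal subgroup of order $2$ in $\MCG(S)$, so its generator is central, and it preserves orientation. The only such element is the hyperelliptic involution in genus $2$ \cite[\S3.4]{FarbMargalit}. So $\Orb_H$ is a sphere with six cone points of order $2$, and $P$ is generated by involutions. No involution lies in $\pi$, so $\pi$ is the set of products of an even number of involutions. Thus $\pi$ is characteristic in $P$, and $N(P)=N(\pi)$.
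\end{proof}

By Lemma~\ref{LemmaFull} we have $\Gamma_\Com=\Gamma$. Conjugation by an element of $\Gamma$ is at bounded distance from left multiplication by it, so the first assertion of Theorem~\ref{TheoremMCG} follows from Theorem~\ref{TheoremMain}. For the second, in \eqref{EqCocycle} we now have $\phi\in\Gamma$, and $k_\gamma$ lies in the finite set $F=B\cap\Gamma$, which depends only on $K,C,R$. Hence $d(\Phi(\gamma),\phi\gamma)\le A$ for all $\gamma$, where $A$ is the largest word length of an element of $F$. \qed

\end{document}
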